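# Expressive Completeness of Propositional Dynamic Logic for Path Quantification

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyperlogics such as HyperCTL\* and HyperPDL-Δ compare several executions of a system. We ask which regular properties, that is, properties definable in the modal μ-calculus, can be expressed through such comparisons. For terminating systems, the answer is exactly the properties of ordinary Propositional Dynamic Logic (PDL). This remains true if paths may be compared by arbitrary, even noncomputable, predicates, and it holds for separation as well as definability. The proof rests on a semantic characterisation of PDL on finite trees by nested path equivalences. As a consequence, for every $k$, all languages recognised by finite $k$-distributive forest algebras are definable in PDL. This solves a problem left open by Hahn, Krebs and Straubing, who settled the case $k=2$. We also show that termination matters: on finite systems with cycles, HyperPDL-Δ defines a regular property outside PDL-Δ.

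## 1 Introduction

Hyperlogics extend temporal logics by named paths [5]. Gutsfeld, Müller-Olm and Ohrem [8] introduced HyperPDL-Δ to combine this feature with regular specifications, and proved that it expresses every ω-regular relation between traces. The corresponding benchmark for branching time is the modal μ-calculus, the bisimulation-invariant part of monadic second-order logic [10]. It is natural to ask how much of the μ-calculus HyperPDL-Δ reaches, and whether a stronger hyperlogic could reach more.

We answer both questions for terminating systems, whose unfoldings are finite trees. If a sentence built from path quantifiers and any predicates on paths separates two regular properties, then so does a formula of the PDL of Fischer and Ladner [7]. In particular, on terminating systems,

$$\text{HyperPDL-}\Delta\ \cap\ \mu\text{-calculus}\ =\ \text{PDL},$$

and adding past operators, knowledge operators or asynchronous comparisons does not enlarge the intersection.

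The underlying theorem concerns PDL alone. Call two trees $(k+1)$-equivalent if they have the same paths once every node is annotated with its $k$-equivalence class. We prove that a regular property is definable in PDL iff it is invariant under $k$-equivalence for some $k$. The difficulty is that these equivalences compare sets of paths exactly, whereas a formula sees them only through finite automata.

Section 2 fixes notation, and Section 3 relates path quantifiers to path equivalences. Section 4 proves the main theorem. Section 5 draws the consequences for hyperlogics and forest algebras and treats systems with cycles. Section 6 concludes. The proofs of two auxiliary lemmas and of the counterexample are in the appendices.

**Related Work.** Coenen et al. [6] and Bozzelli et al. [3] compare hyperlogics with monadic and epistemic logics. Moller and Rabinovich [11] and Carreiro [4] characterise CTL\* and PDL as the bisimulation-invariant fragments of monadic path logic and weak chain logic. Those two monadic logics have no predicates that compare the traces of different paths.

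Bojańczyk, Straubing and Walukiewicz [1] characterise PDL on finite forests by iterated wreath products of finite distributive forest algebras. Straubing [12] showed that PDL languages satisfy iterated distributive laws. The closest work is that of Hahn, Krebs and Straubing [9], who ask for the converse and prove it for the twofold law. Their proof contains a separation lemma for trace sets, which corresponds to the case $k=1$ of our Theorem 5. Our Lemma 7 is a variant of it. They propose the general converse as a route to deciding PDL-definability. That route also needs a test for whether some $k$ exists. We do not examine such a test and make no decidability claim.

## 2 Preliminaries

A *Kripke transition system* (KTS) has finitely many states labelled by subsets of $AP$, an initial state, and transitions labelled by atomic programs from $\Sigma$. It is *terminating* if it is acyclic. To evaluate HyperPDL-Δ, whose syntax and semantics we take from [8], we pad each maximal path by repeating its last state with a reserved program.

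A *forest* over a finite alphabet $A$ is a finite set of *trees* $aF$, where $a\in A$ and $F$ is a forest. We write $F+G$ for union and $0$ for the empty forest. We write $F\xrightarrow{a}G$ if $aG\in F$. The set $\mathrm{Tr}(F)\subseteq A^*$ contains the words of all paths from $F$, maximal or not. Up to bisimilarity, a terminating KTS is the label of its initial state together with a forest over $\Sigma\times 2^{AP}$.

A *morphism* is a map $h$ from forests onto a finite join-semilattice such that $h(0)$ is the least element, $h(F+G)=h(F)\vee h(G)$, and $h(aF)$ depends only on $a$ and $h(F)$. We write $h(aF)=a\cdot h(F)$. A language is *regular* if it is a union of fibres of a morphism. These are the usual regular forest languages [2] that are closed under bisimilarity. Every μ-calculus formula defines one.

PDL is interpreted on forests with the letters as atomic programs. We use the standard presentation in which a formula is a Boolean combination of formulas $\langle M\rangle\top$, where $M$ is a finite automaton over letters and tests $\psi?$. An *observer* is a morphism whose fibres are PDL-definable. It *determines* a property or a function if that property or function is constant on its fibres.

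Let $\lambda$ be an observer with values in $\Lambda$. The forest $F^\lambda$ over $A\times\Lambda$ arises by relabelling the root of every subtree $aG$ with $(a,\lambda(G))$. For $B\subseteq A$, the forest $F|B$ arises by deleting everything strictly below nodes with letters in $B$.

**Lemma 1.**

1. Any finitely many PDL properties are determined by one observer.
2. PDL-definable languages are closed under inverse images of $F\mapsto F^\lambda$ and of $F\mapsto F|B$.

The routine proof is in Appendix A.

## 3 Path Quantification and Path Equivalence

We first define a logic general enough to treat the path-based hyperlogics together.

**Definition 2 (Path sentences).** A *path sentence* is a sentence of many-sorted first-order logic of the following kind. One sort consists of the maximal paths of the unfolded system. All other sorts are fixed sets, independent of the system. Predicates are arbitrary, except that their truth may depend only on the arguments from fixed sorts and on the isomorphism type of the labelled tree spanned by the path arguments, with those paths marked.

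Every closed HyperPDL-Δ formula is equivalent to a path sentence. Indeed, its semantic clauses quantify only over positions, sequences of positions, and paths that share a prefix with an earlier path. The same reading applies to HyperCTL\* with past or perfect-recall knowledge [3], and to HyperQPTL and MPL[E] [6]. With sorts for traces and sets of traces, every property of the trace set is a path sentence as well.

**Definition 3 (Path equivalence).** All forests are $\approx_0$-equivalent. Let $[F]_k$ be the $\approx_k$-class of $F$, and put

$$\mathrm{Paths}_k(F)=\{(a_1,[F_1]_k)\cdots(a_n,[F_n]_k)\mid n\ge1,\ F\xrightarrow{a_1}F_1\cdots\xrightarrow{a_n}F_n\}.$$

Then $F\approx_{k+1}G$ iff $\mathrm{Paths}_k(F)=\mathrm{Paths}_k(G)$.

Thus $\approx_1$ is equality of trace sets. By induction, $\approx_{k+1}$ refines $\approx_k$, and each $\approx_k$ is a congruence.

**Lemma 4.** Suppose two terminating systems have the same initial label and $\approx_{m+1}$-equivalent forests, where $m\geq1$. Then they are bisimilar to systems that agree on all path sentences of quantifier rank at most $m$.

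*Proof.* Unfold both systems and, recursively, repeat every child $m$ times, as is usual in such arguments [11]. We play the Ehrenfeucht–Fraïssé game. After $i$ rounds, Duplicator maintains an isomorphism between the trees spanned by the root and the chosen paths. It respects the choices, and the forests below corresponding nodes are $\approx_{m+1-i}$-equivalent.

Elements of fixed sorts are copied, and paths within the spanned tree are answered through the isomorphism. Otherwise, the path chosen in round $i+1\le m$ leaves the spanned tree at some node $x$. From the partner $y$ of $x$ there is a path with the same letters and $\approx_{m-i}$-equivalent forests. It is maximal, because only $0$ is $\approx_1$-equivalent to $0$. Fewer than $m$ children of $y$ are in use, so it can be routed through an unused one. ∎

## 4 From Path Equivalence to PDL

A formula *separates* $K$ from $L$ if it holds throughout $K$ and nowhere in $L$. This section proves the following.

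**Theorem 5.** Let $K$ and $L$ be regular forest languages. If, for some $k$, no forest in $K$ is $\approx_k$-equivalent to a forest in $L$, then a PDL formula separates $K$ from $L$.

We turn two forests that a suitable observer cannot distinguish into two exactly equivalent forests with the same regular properties, gaining one level of equivalence at a time. This threatens to be circular. The observer needed for the next level depends on an automaton describing the current witnesses, while the witnesses depend on the observer. We therefore construct witnesses whose *width* is bounded independently of the observer.

**Definition 6 (Grammars and runs).** A *grammar* $\mathcal G$ is a finite directed multigraph of *states* and *edges*. Each state $q$ has

- a letter $\ell(q)\in A$;
- an upward-closed family of *accepting* sets of outgoing edges;
- a family of *ports*, each of which is a set of outgoing edges.

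The *degree* of $\mathcal G$ is the largest number of states with the same letter.

A *run* is a finite acyclic multigraph of *vertices* and *arcs*, labelled consistently by states and edges, in which the edges used at each vertex form an accepting set. A vertex $v$ denotes the forest $[\![v]\!]=\{\ell(v')[\![v']\!]\mid v\to v'\}$. For a port $P$ of its state, $[\![v]\!]_P$ is the subforest contributed by arcs labelled in $P$. The run is *$\lambda$-balanced* if $\lambda([\![v]\!]_P)=\lambda([\![v]\!])$ for all $v$ and $P$.

A *folded run* is a run with a map from its vertices onto the nodes of a finite $A$-labelled rooted tree. These nodes are called *positions*, and sibling positions may carry equal letters. The map preserves letters and sends arcs to parent–child pairs. Vertices over the root position are *roots*, and every other vertex must have an incoming arc. The *width* is the largest number of vertices over one position. We write $[\![d]\!]$ for the forest below the position $d$.

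Let $R(v)$ be the set of positions reached by nonempty paths from $v$. Let $R_P(v)$ be the set reached by those whose first arc is labelled in $P$. A folded run is *exact* if $R_P(v)=R(v)$ for all $v$ and $P$. A *solution* for a nonempty set $S$ of states is an exact folded run with one root for each state in $S$ and no other roots, in which every root reaches all non-root positions. For a single state, the last condition is automatic.

The first lemma aligns traces once, at the roots.

**Lemma 7.** Every grammar of degree at most $c$ has an observer $\nu$ with the following property. Let $v_1,\dots,v_m$ be vertices of runs that have the same letter and the same value $\nu([\![v_i]\!])$. Then there is a folded run of width at most $c$, with one root for each of their states and no other roots, in which every root reaches all non-root positions.

*Proof (sketch).* The traces that lie in some trace set realisable from several given sets of states form a regular language. There are finitely many such languages, and an observer can check whether a path can be followed through states consistent with them. An induction on height then gives a common finite trace set. Appendix A has the full proof. ∎

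Lemma 7 ignores ports. To enforce exactness at every vertex, we need two constructions.

**Construction of $\mathcal G\times\lambda$.** Let $\lambda$ be a morphism. The states are the pairs $(q,\gamma)$ with $\gamma\in\Lambda$, and the letter of $(q,\gamma)$ is $(\ell(q),\gamma)$. Each edge $q\to q'$ gives an edge $(q,\gamma)\to(q',\gamma')$ whenever $\ell(q')\cdot\gamma'\le\gamma$. A set of edges is accepting if its projection is accepting and its values $\ell(q')\cdot\gamma'$ have join $\gamma$. Ports are the inverse images of ports. **This construction does not increase the degree.**

Annotating every vertex $v$ of a run of $\mathcal G$ with $\lambda([\![v]\!])$ gives a run of $\mathcal G\times\lambda$, in which $v$ denotes $[\![v]\!]^\lambda$. Conversely, a folded run of $\mathcal G\times\lambda$ projects to one of $\mathcal G$, and the projection preserves exactness. Let $d$ be a position annotated with $\gamma$, and let $v$ be a vertex over $d$. Let $[\![d]\!]_v$ be the part of $[\![d]\!]$ formed by the children that contain a successor of $v$. After projection,

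$$\lambda([\![d]\!]_v)=\lambda([\![d]\!])=\gamma. \tag{1}$$

This follows by induction from the leaves. Every child is entered by an arc and so contributes at most $\gamma$. The children entered from $v$ already contribute $\gamma$.

**Construction of $\mathcal G[W,k]$.** This grammar describes folded runs of width at most $W$, one position at a time.

In a folded run, we define relations between vertices over the same position. Let $\sim_0$ relate all of them. Write $x\sqsubseteq_jY$ if every path $x=x_0,\dots,x_n$ with $n\ge0$ is matched by a path $y_0,\dots,y_n$ through the same positions, with $y_0\in Y$ and $x_i\sim_jy_i$ for all $i$. Let $x\sim_{j+1}y$ mean that $x\sqsubseteq_j\{y\}$ and $y\sqsubseteq_j\{x\}$. Induction on $j$ gives

$$x\sim_jy\quad\Longrightarrow\quad[\![x]\!]\approx_j[\![y]\!]. \tag{2}$$

The states of $\mathcal G[W,k]$ are *records* $(q_1,\dots,q_n;C_0,\dots,C_k)$. Here $1\le n\le W$, the $q_x$ are states with a common letter, which is the letter of the record, and $C_j\subseteq[n]\times2^{[n]}$. Put

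$$E_0=[n]^2,\qquad E_{j+1}=\{(x,y)\mid (x,\{y\}),(y,\{x\})\in C_j\},$$

and let $Y_{j,x}=\{y\in Y\mid(x,y)\in E_j\}$. We require $Y_{j,x}\neq\emptyset$ whenever $(x,Y)\in C_j$.

An edge to a record $(q'_1,\dots,q'_{n'};C'_0,\dots,C'_k)$ is a set $X$ of triples $(x,e,x')$, where $e$ is an edge from $q_x$ to $q'_{x'}$. It must satisfy three conditions.

- **(R1)** Every $x'\in[n']$ ends some triple.
- **(R2)** If $(x,Y)\in C_j$ and $(x,e,x')\in X$, then $(x',Y')\in C'_j$ for $Y'=\{y'\mid(y,e',y')\in X,\ y\in Y_{j,x}\}$.
- **(R3)** If $(x,e,x')\in X$ and $P$ is a port of $q_x$, then $(x',Y')\in C'_0$ for $Y'=\{y'\mid(x,e',y')\in X,\ e'\in P\}$.

A set of such edges is accepting if, for every $x$, the edges $e$ in its triples $(x,e,x')$ form an accepting set of $q_x$. The record has one port $P_x$ for each $x\in[n]$, consisting of the edges that contain a triple starting with $x$. If $\mathcal G$ has degree at most $c$, then $\mathcal G[W,k]$ has degree at most

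$$f(c,W,k)=W\,c^W\,2^{(k+1)W2^W}.$$

An exact folded run of $\mathcal G$ of width at most $W$ has an *encoding* as a run of $\mathcal G[W,k]$ whose graph is the tree of positions. Number the vertices over each position, take $C_j={\sqsubseteq_j}$, and let $X$ list the arcs between a position and a child. Then $E_j={\sim_j}$. Condition (R1) holds because non-roots have incoming arcs. Condition (R2) follows by dropping the first step of matched paths, and (R3) follows from exactness.

Conversely, a folded run of $\mathcal G[W,k]$ of width $W'$ has a *flattening*. Its vertices are the pairs $(v,x)$, placed at the position of $v$. An arc $v\to v'$ labelled $X$ gives an arc $(v,x)\to(v',x')$ labelled $e$ for each $(x,e,x')\in X$. This is a folded run of $\mathcal G$ of width at most $WW'$.

**Lemma 8.**

1. Every flattening is exact, and $R(v)=\bigcup_xR(v,x)$.
2. If the folded run of records is itself exact, then $(x,y)\in E_j$ at $v$ implies $(v,x)\sim_{j+1}(v,y)$, for all $j\le k$.

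*Proof.* By (R2) and induction on the length of the path, we have the following.

(†) If $(x,Y)\in C_j$ at $v$, then every path $(v_0,x_0),\dots,(v_n,x_n)$ from $(v,x)$ is matched by a path $(v_0,y_0),\dots,(v_n,y_n)$ with $y_0\in Y$ and $(x_i,y_i)\in E_j$ at each $v_i$.

Exactness of the flattening follows from (R3) and (†). By (R1), every path of records lifts, working backwards, to a path of the flattening. This gives the formula for $R(v)$.

For part 2, we first show $R(v,x)=R(v)$ by induction from the leaves. Let $d\in R(v)=R_{P_x}(v)$. Some arc $v\to v'$ then contains a triple $(x,e,x')$ and is such that $d$ is the position of $v'$ or lies in $R(v')=R(v',x')$. Hence $d\in R(v,x)$.

The positions of a path are determined by its endpoints, so all vertices $(v,x)$ with the same $v$ are $\sim_1$-related. This is the case $j=0$. If $(x,y)\in E_{j+1}$, then (†) matches the paths of $(v,x)$ and $(v,y)$ in both directions through $E_j$-related pairs. These pairs are $\sim_{j+1}$-related by induction, so $(v,x)\sim_{j+2}(v,y)$. ∎

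The next lemma is the central step. It replaces approximate agreement at all ports by exact agreement, at a width that depends only on the degree.

**Lemma 9.** For every $c$ there is a number $W(c)$ with the following property. Every grammar of degree at most $c$ has an observer $\mu$ such that every state occurring in a $\mu$-balanced run has a solution of width at most $W(c)$.

*Proof.* Call a letter *inner* if some state with that letter has an outgoing edge. By induction on $s$, we prove the statement with a bound $W(c,s)$ for grammars, over any alphabet, that have at most $s$ states per inner letter. Then $W(c)=W(c,c)$.

**Base case: $s=1$.** Let $\mu$ determine the set of root letters of a forest. Unfold a balanced run from the given vertex. Identify vertices that have the same state and are reached by the same word. Upward closure preserves acceptance, and the result folds onto its tree of traces with width at most $c$.

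A position with an inner letter carries a single vertex $u$, which reaches everything below it. Each child position was entered from one of the vertices merged into $u$. By balance, each port of $u$ therefore has an arc into that child. The child is a leaf or again carries a single vertex, so the folded run is exact.

**Inductive step: $s\ge2$.** Put $W'=W(c,s-1)$ and $W=W(c,s)=W'f(c,W',0)$. Let $Q_a$ be the set of states with letter $a$, and define

$$B=\{a\mid Q_a\text{ has a solution of width at most }W\text{ in }\mathcal G\}.$$

Obtain $\mathcal G'$ by removing the outgoing edges and the ports of all states with letters in $B$, and letting these states accept the empty set.

*Claim 1. A set with a solution of width at most $W$ in $\mathcal G'$ has one in $\mathcal G$.*

Every position with a letter $a\in B$ is a leaf. Replace it by a copy of the solution for $Q_a$, identifying each old vertex there with the root that has its state. Discard vertices that are unreachable from the old roots. Every root of a copy reaches all lower positions of that copy. So no position becomes empty, and all sets $R(v)$ and $R_P(v)$ that contained the leaf gain the same positions. This proves the claim.

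We now choose the observer. Let $\nu$ be the observer of Lemma 7 for $\mathcal H=\mathcal G'[W',0]$. Call a set $N$ of states of $\mathcal G'\times\nu$ *thin* if it has at most $s-1$ states with each letter $(a,\gamma)$ such that $a$ is inner in $\mathcal G'$.

For a thin set $N$ and any state $p$ of $\mathcal G'\times\nu$, define $\mathcal G_{N,p}$ as follows. Restrict $\mathcal G'\times\nu$ to $N$. Add a copy $p^*$ of $p$ that has a fresh letter, no incoming edges, and copies of the edges from $p$ into $N$. Keep the accepting sets that use only retained edges, and intersect the ports with the retained edges.

This grammar has degree at most $c$ and at most $s-1$ states per inner letter, so induction gives an observer $\mu_{N,p}$. There are finitely many pairs $(N,p)$. By Lemma 1, one observer $\mu$ determines all the values

$$\mu_{N,p}\big((F|B)^\nu\big).$$

Take a $\mu$-balanced run of $\mathcal G$. Delete the arcs that leave vertices with letters in $B$, and annotate with $\nu$. Call the resulting run $\rho$. At a vertex whose letter is outside $B$, the forests $[\![v]\!]$ and $[\![v]\!]_P$ are replaced by their images under $F\mapsto(F|B)^\nu$. The other vertices have no ports. Thus $\rho$ is $\mu_{N,p}$-balanced for all $N$ and $p$.

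*Claim 2. Suppose a vertex $v$ of $\rho$ has state $p=(q,\gamma)$, and the states of its proper descendants form a thin set $N$. Then $q$ has a solution of width at most $W'$ in $\mathcal G'$ whose root position $d$ satisfies $\nu([\![d]\!])=\gamma$.*

Take the part of $\rho$ reachable from $v$, and give $v$ the state $p^*$. This is a $\mu_{N,p}$-balanced run of $\mathcal G_{N,p}$, so $p^*$ has a solution of width at most $W'$. Rename its root to $p$, project to $\mathcal G'$, and apply (1).

*Claim 3. The states occurring in $\rho$ form a thin set.*

Suppose not. List the vertices so that each comes after all its successors, and take the shortest initial segment whose set of states is not thin. It contains vertices $v_1,\dots,v_s$ with distinct states $(q_1,\gamma),\dots,(q_s,\gamma)$, where the $q_i$ share a letter $a$ that is inner in $\mathcal G'$. Hence $a\notin B$ and $\{q_1,\dots,q_s\}=Q_a$.

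All proper descendants of the $v_i$ precede the last vertex of the segment, so Claim 2 applies to each $v_i$. Encode the resulting solutions as runs of $\mathcal H$. Their root vertices have letter $a$ and denote forests of $\nu$-value $\gamma$. Lemma 7 gives a folded run of $\mathcal H$ of width at most $f(c,W',0)$ with the same root records, in which every root reaches all non-root positions.

Each root record has a single entry $q_i$. By Lemma 8(1), the flattening is a solution for $Q_a$ of width at most $W$ in $\mathcal G'$. Claim 1 gives $a\in B$, a contradiction.

By Claim 3, Claim 2 applies to every vertex of $\rho$. Since $W'\le W$, Claim 1 completes the induction. ∎

We can now raise the level of equivalence.

**Lemma 10.** For all $c$ and $k$ there is a number $W_k$ such that every grammar of degree at most $c$ without ports has an observer $\lambda$ with the following property. Suppose vertices $u,v$ of runs have the same letter and $\lambda([\![u]\!])=\lambda([\![v]\!])$. Then some folded run of width at most $W_k$ has roots $u'\sim_kv'$ with the states of $u$ and $v$, respectively.

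*Proof.* Lemma 7 gives the case $k=0$. Assume the statement for $k$, and let $\mathcal G$ be given.

Let $\mu$ be the observer of Lemma 9 for $\mathcal H=\mathcal G[W_k,k]$. The grammar $\mathcal G\times\mu$ still has degree at most $c$. So the induction hypothesis applies to it with the same bound $W_k$ and some observer $\lambda'$. By Lemma 1, choose an observer $\lambda$ that determines $\mu(F)$ and $\lambda'(F^\mu)$.

Given $u$ and $v$, annotate their runs with $\mu$. The induction hypothesis gives a folded run of $\mathcal G\times\mu$ of width at most $W_k$ with roots $u'\sim_kv'$. Its projection to $\mathcal G$ is exact, as there are no ports. Encode the projection as a run of $\mathcal H$.

At a position $d$, the port $P_x$ selects the children that contain a successor of the vertex $x$. By (1), the encoding is therefore $\mu$-balanced. Lemma 9 gives a solution for its root record of width at most $W(f(c,W_k,k))$.

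In that record, the indices of $u'$ and $v'$ are $E_k$-related. By Lemma 8(2), the corresponding roots of the flattening are $\sim_{k+1}$-related. The width is at most $W_{k+1}=W_k\cdot W(f(c,W_k,k))$. ∎

*Proof of Theorem 5.* Take a morphism $h$ that recognises both $K$ and $L$. Form a grammar without ports whose states are the pairs $(a,\gamma)$ of a letter and a value of $h$. The letter of $(a,\gamma)$ is $a$. There is an edge $(a,\gamma)\to(a',\gamma')$ if $a'\cdot\gamma'\le\gamma$, and a set of edges is accepting if these values have join $\gamma$. The forests denoted by vertices with state $(a,\gamma)$ are exactly those in $h^{-1}(\gamma)$.

Let $\lambda$ be the observer of Lemma 10 for this grammar and $k$. Suppose $F\in K$ and $G\in L$ satisfy $\lambda(F)=\lambda(G)$. Lemma 10 and (2) give forests $F'\approx_kG'$ with $h(F')=h(F)$ and $h(G')=h(G)$. Then $F'\in K$ and $G'\in L$, contrary to the hypothesis. Hence the PDL-definable language $\lambda^{-1}(\lambda(K))$ separates $K$ from $L$. ∎

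## 5 Expressivity Results

We first return to hyperlogics.

**Theorem 11.** For μ-calculus properties $K$ and $L$ of terminating systems, the following are equivalent.

1. A PDL formula separates $K$ from $L$.
2. A HyperPDL-Δ formula separates $K$ from $L$.
3. A path sentence separates $K$ from $L$.
4. For some $k$, no system in $K$ and system in $L$ have the same initial label and $\approx_k$-equivalent forests.

In particular, a μ-calculus property of terminating systems is definable in HyperPDL-Δ, or by any path sentence, iff it is definable in PDL.

*Proof.* HyperPDL-Δ contains PDL [8] and translates into path sentences, which gives 1 ⇒ 2 ⇒ 3. Since $K$ and $L$ are closed under bisimilarity, Lemma 4 gives 3 ⇒ 4. For 4 ⇒ 1, apply Theorem 5 separately to each initial label. In the resulting formulas, replace each letter $(\sigma,P)$ by the program $\sigma$ followed by a test for the label $P$. The final statement is the case where $L$ is the complement of $K$. ∎

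Every proof that a μ-calculus property of finite trees lies outside PDL therefore applies to all the hyperlogics of Section 3. An example is the bisimulation-invariant Boolean formula value problem (see [9, 12]).

Next we treat the iterated distributive laws. Let $\theta_0$ relate all forests. Let $\theta_{k+1}$ be the least congruence that relates $v(F+G)$ and $vF+vG$ for all contexts $v$ and all $F\mathrel{\theta_k}G$. A forest algebra with idempotent and commutative sum is *$k$-distributive* if every morphism from forests into it is constant on $\theta_k$-classes. For $k=1$ this is distributivity, and for $k=2$ it is the class treated in [9].

**Theorem 12.** For every $k$, every language recognised by a finite $k$-distributive forest algebra is definable in PDL.

*Proof.* By Theorem 5, applied to the language and its complement, it suffices to show ${\approx_k}\subseteq\theta_k$. This is clear for $k=0$. Assume it for $k$. Write $\equiv$ for $\theta_{k+1}$, and $F\le G$ for $F+G\equiv G$. We show by induction on the height of $F$ that $\mathrm{Paths}_k(F)\subseteq\mathrm{Paths}_k(G)$ implies $F\le G$.

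Let $aF'\in F$. Let $G_1,\dots,G_n$ be the forests with $aG_i\in G$ and $G_i\approx_kF'$. Then $n\ge1$. Their sum $G'$ and all nonempty partial sums are $\approx_k$-equivalent to $F'$. The distributive law therefore gives $aG'\equiv\sum_iaG_i\le G$.

Moreover, $\mathrm{Paths}_k(F')\subseteq\mathrm{Paths}_k(G')$, so $F'\le G'$ by induction. Hence

$$aF'+aG'\equiv a(F'+G')\equiv aG',$$

and $aF'\le G$. Summing over the trees of $F$ gives $F\le G$. Applying this in both directions yields ${\approx_{k+1}}\subseteq\theta_{k+1}$. ∎

Finally, Theorem 11 does not extend to all finite systems, even if PDL is given Streett's repetition operator Δ [13].

**Theorem 13.** Some property of finite KTS is definable in both the μ-calculus and HyperPDL-Δ, but not in PDL-Δ.

*Proof (sketch).* The property asks for a path on which $p$ recurs with unbounded gaps. A universally quantified second path acts as a clock against which the gaps are measured. A PDL-Δ formula cannot distinguish unbounded gaps from a long sequence of components that each allow large but bounded gaps. Appendix B has the full proof. ∎

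## 6 Conclusion

On finite trees, PDL defines exactly the regular properties that are invariant under some level of path equivalence. Consequently, it contains every μ-calculus property of terminating systems that a path-based hyperlogic can express, and every language of a finite $k$-distributive forest algebra.

Two questions remain. One is to describe the common part of HyperPDL-Δ and the μ-calculus on finite systems with cycles, where it exceeds PDL-Δ. The other is whether this common part equals PDL-Δ when arbitrary infinite systems are admitted. Our proof does not settle that, since Lemma 7 and Claim 3 of Lemma 9 use well-foundedness.

## A Detailed Proofs from Sections 2 and 4

*Proof of Lemma 1.* Close the given formulas under subformulas, tests, and changes of the initial state of an automaton. This gives a finite set $\Phi$. Put

$$\lambda(F)=\{(a,\psi)\in A\times\Phi\mid F\models\langle a\rangle\psi\}.$$

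This map sends sums to unions and has PDL-definable fibres. An accepting computation of an automaton either performs only tests, or performs tests and then reads a letter. By induction on the nesting of tests, $\lambda(F)$ thus determines which formulas of $\Phi$ hold in $F$. It therefore also determines $\lambda(aF)$, which proves part 1.

For $F\mapsto F^\lambda$, replace each atomic program $(a,\gamma)$ by $a$ followed by a test for $\lambda^{-1}(\gamma)$. For $F\mapsto F|B$, translate the tests inductively, and consider a transition that reads a letter of $B$ and enters a state $p$. If the original automaton accepts from $p$ on the empty forest, redirect the transition to a new accepting state without outgoing transitions. Otherwise delete it. ∎

*Proof of Lemma 7.* A *$q$-forest* is a forest denoted by a vertex with state $q$ in some run. For a set $I$ of states, an *$I$-sum* is a forest of trees $\ell(q)F$, where $q\in I$ and $F$ is a $q$-forest. Let $\mathrm{suc}(I)$ be the set of targets of edges leaving $I$. Every $q$-forest is a $\mathrm{suc}(q)$-sum. By upward closure, adding a $\mathrm{suc}(q)$-sum to a $q$-forest gives a $q$-forest.

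**Common trace sets.** Let $\mathcal J$ be a nonempty family of sets of states. Call $D\subseteq A^*$ *$\mathcal J$-common* if, for every $I\in\mathcal J$, it is the trace set of an $I$-sum. The set $\{\varepsilon\}$ is common, and common sets are closed under finite unions. Let $U(\mathcal J)$ be the union of all common sets. Every finite subset of $U(\mathcal J)$ then lies in a single common set.

For a set $Z$ of states with one letter $\ell(Z)$, put $\mathcal J/Z=\{\mathrm{suc}(I\cap Z)\mid I\in\mathcal J\}$. Call $Z$ *admissible* for $\mathcal J$ if it meets every $I\in\mathcal J$ and every $q\in Z$ has a $q$-forest $F_q$ with $\mathrm{Tr}(F_q)\subseteq U(\mathcal J/Z)$. We claim that

$$U(\mathcal J)=\{\varepsilon\}\cup\bigcup_{Z\text{ admissible}}\ell(Z)\,U(\mathcal J/Z). \tag{3}$$

For "⊆", let $aw$ lie in a common set $D$, and fix the witnessing sums. Let $Z$ collect the states used for their trees with root letter $a$. Then $Z$ meets every $I\in\mathcal J$. The forests below these roots show that $a^{-1}D$ is $\mathcal J/Z$-common. Thus $Z$ is admissible and $w\in U(\mathcal J/Z)$.

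For "⊇", let $Z$ be admissible with letter $a$, and let $w\in U(\mathcal J/Z)$. Choose a $\mathcal J/Z$-common set $D$ that contains $w$ and all $\mathrm{Tr}(F_q)$. For each $I\in\mathcal J$, take a $\mathrm{suc}(I\cap Z)$-sum with trace set $D$. Add each of its trees to some $F_q$, where $q\in I\cap Z$ has an edge to the state of that tree. Putting the root letter $a$ above each resulting forest, for $q\in I\cap Z$, gives an $I$-sum with trace set $\{\varepsilon\}\cup aD$. This proves (3).

Equation (3) describes a finite automaton whose states are the families $\mathcal J$. Hence every $U(\mathcal J)$ is regular.

**The observer.** Let $\zeta$ be an observer that determines, for every $\mathcal J$, whether $\mathrm{Tr}(F)\subseteq U(\mathcal J)$. Let $Z(aF)$ consist of the states $q$ with letter $a$ that have a $q$-forest of $\zeta$-value $\zeta(F)$.

Say that $I$ *tracks* $F$ if, for every path $F\xrightarrow{a_1}F_1\cdots\xrightarrow{a_n}F_n$ with $n\ge1$, the grammar has a path $q_1,\dots,q_n$ with $q_1\in I$ and $q_i\in Z(a_iF_i)$ for all $i$. This says that all traces of $F^\zeta$ lie in a regular language, so it is PDL-definable. Let $\nu$ determine which sets track a forest.

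We show by induction on height that if every $I\in\mathcal J$ tracks $F$, then $\mathrm{Tr}(F)\subseteq U(\mathcal J)$. Take $aG\in F$ and put $Z=Z(aG)$. Then $Z$ meets every $I\in\mathcal J$, and every member of $\mathcal J/Z$ tracks $G$. By induction, $\mathrm{Tr}(G)\subseteq U(\mathcal J/Z)$. The same inclusion holds for every forest of $\zeta$-value $\zeta(G)$, so $Z$ is admissible. By (3), $a\,\mathrm{Tr}(G)\subseteq U(\mathcal J)$.

**The folded run.** Let $q_i$ be the state of $v_i$, and put $\mathcal J=\{\mathrm{suc}(q_1),\dots,\mathrm{suc}(q_m)\}$. The run below $v_i$ shows that $\mathrm{suc}(q_i)$ tracks $[\![v_i]\!]$. Since the $\nu$-values agree, every member of $\mathcal J$ tracks every $[\![v_i]\!]$. So one $\mathcal J$-common set $D$ contains all their traces.

Adding a $\mathrm{suc}(q_i)$-sum with trace set $D$ to $[\![v_i]\!]$ gives a $q_i$-forest with trace set exactly $D$. Take tree-shaped runs for these forests, and identify vertices that have the same state and are reached by the same word. Upward closure preserves acceptance. The result folds onto the prefix tree of $D$ with width at most $c$, and every root reaches all non-root positions. ∎

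## B Missing Proof from Section 5

*Proof of Theorem 13.* We use programs $a,c$ and one proposition $p$. The property is the conjunction of two conditions.

1. The initial state satisfies $[c^*](\langle c\rangle p\wedge\langle c\rangle\neg p)$.
2. Some $a$-reachable strongly connected component of the $a$-transitions contains both a $p$-state and a cycle of $\neg p$-states.

Condition 1 is a PDL formula, so it is expressible in both logics.

**Definability in the μ-calculus.** Condition 2 is expressed by

$$\nu X.\ \langle a^*\rangle\big(p\wedge\langle a^*\rangle\,\nu Y.(\neg p\wedge\langle a\rangle Y\wedge\langle a^*\rangle X)\big).$$

The formula clearly holds at every state that reaches a suitable component. Conversely, choose an $a$-reachable state $x$ that satisfies it and from which no satisfying state in another component is $a$-reachable. The $p$-state and the infinite $\neg p$-path witnessing the formula at $x$ can all reach the component of $x$. They therefore lie in it.

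**Definability in HyperPDL-Δ.** Under condition 1, condition 2 is equivalent to

$$\forall\pi_1.\exists\pi_2.\ \Delta\big((c,\cdot)^+\,p_{\pi_1}?\big)\to\Delta\big((\cdot,a)^*\,p_{\pi_2}?\,(\cdot,a)^*\,p_{\pi_1}?\,(\neg p_{\pi_2}?\,(\cdot,a))^+\,p_{\pi_1}?\big).$$

Given a suitable component, $\pi_2$ repeatedly visits the $p$-state and then waits on the $\neg p$-cycle until $\pi_1$ has shown $p$ twice. Conversely, condition 1 provides a $c$-path $\pi_1$ on which $p$ recurs with gaps tending to infinity. Then $\pi_2$ is an $a$-path on which $p$ recurs with unbounded gaps. The component in which it eventually stays satisfies condition 2.

**Undefinability in PDL-Δ.** The system $\mathcal T_m$ has layers $0,\dots,m$ and two clock states, defined as follows.

- The clock states are labelled $p$ and $\neg p$ and have all four $c$-transitions between them.
- A layer $j<m$ has states $(j,0),\dots,(j,m)$ and $z_j$, with $p$ true only at $(j,0)$. Each $(j,i)$ has $a$-transitions to $(j,0)$, to $z_j$, and, if $i<m$, to $(j,i+1)$. The state $z_j$ has an $a$-loop.
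- Layer $m$ has two states, labelled $p$ and $\neg p$, with all four $a$-transitions between them.
- Every state of a layer has $a$-transitions to all states of lower layers and $c$-transitions to both clock states.

The property holds from the $p$-state of layer $m$ and fails from $(m-1,0)$. It therefore suffices to show the following. For every PDL-Δ formula $\varphi$ there is an $r$ such that, for all large $m$, equally labelled states in layers $\ge r$ agree on $\varphi$.

We argue by induction on $\varphi$. Propositions and Boolean connectives are immediate. Let $\varphi$ be $\langle\alpha\rangle\psi$ or $\Delta\alpha$, and let $r$ work for its proper subformulas. There is a Büchi automaton, independent of $m$, such that $\varphi$ holds at a state iff some path from it is accepted. The automaton reads the programs and the truth values of the proper subformulas. Within layers $\ge r$, its input is determined by the word of $p$-values.

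Let $x$ and $y$ be equally labelled states in layers $>r$, and take an accepted path from $x$.

Suppose the path leaves the layers $\ge r$. By cutting loops of the automaton, shorten its word within those layers to a length independent of $m$, keeping the first and last letters. For large $m$, the shortened word can be read from $y$ through the states $(r,i)$. The original exit transition and continuation are then available.

Otherwise, the automaton accepts a word $uv^\omega$ of $p$-values with the same first letter, where $u$ is nonempty and $|u|,|v|$ are bounded independently of $m$. If $v$ contains $p$, this word can be read from $y$ through the states $(r,i)$. If not, read $u$ in this way and then stay in $z_r$.

In both cases $y$ satisfies $\varphi$. By symmetry, $r+1$ works for $\varphi$. ∎
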